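\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Xb}{X^\bullet}
\newcommand{\tCb}{\widetilde C^\bullet}
\newcommand{\Sev}{V^{\mathrm{irr}}_{g,\Li}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Area}{Area}

\title{A short proof of the Lang--Tyomkin bounds for Severi varieties on toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Severi variety, toric surface, rational curve, smoothing of nodes.}
\subjclass[2010]{14H10, 14M25}

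\begin{document}

\begin{abstract}
Lang and Tyomkin bounded the number of irreducible components of a Severi variety on a toric surface from below by a count of sublattices. We give an elementary proof of their theorem, and of its refinement for kites. All the required components are reached by smoothing nodes of one explicit rational curve, and these nodes are located by a winding number. The proof uses neither tropical geometry nor the theory of Harnack curves.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Severi variety parameterizes the integral nodal curves of a fixed genus in a linear system on a surface. Over $\C$, Severi varieties are irreducible for the plane, by Harris \cite{Ha}, and for Hirzebruch surfaces, by Tyomkin \cite{T07}. This does not extend to all toric surfaces: Tyomkin gave counterexamples in \cite{T13,T14}, and Lang \cite{L20} described a related obstruction to permuting the nodes of a rational curve. In \cite{LT}, Lang and Tyomkin proved a lower bound on the number of components that applies to every polarized toric surface. The purpose of this note is to give a short proof of their bound that rests on textbook facts only.

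\subsection{The main results}

Let $(X,\Li)$ be the complex polarized toric surface of a convex lattice polygon $\Delta\subset\R^2$, with boundary $\partial\Delta$ and interior $\Delta^\circ$. The Severi variety $\Sev\subset|\Li|$ consists of the integral nodal curves of geometric genus $g$ that avoid the torus fixed points.

\begin{theorem}[{\cite[Theorem 1]{LT}}]\label{thm:general}
Let $g\geqslant1$. Then $\Sev$ has at least as many irreducible components as there are affine sublattices $M\subseteq\Z^2$ such that
\[
\mathrm{(a)}\ \ \partial\Delta\cap M=\partial\Delta\cap\Z^2
\qquad\text{and}\qquad
\mathrm{(b)}\ \ |\Delta^\circ\cap M|\geqslant g.
\]
\end{theorem}

With little extra work, the same argument gives the second bound of \cite{LT}. A \emph{kite} is the convex hull of the points $(0,0)$, $(\pm1,k)$, $(0,k+k')$, for integers $0\leqslant k\leqslant k'$ with $k'>0$. Give a lattice $M$ satisfying (a) and (b) a \emph{multiplicity} as follows. If $[\Z^2:M]$ is even, the multiplicity is $1$. Otherwise, put $d:=|\Delta^\circ\cap M|-g$, and count the integers $\kappa$ with
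\begin{equation}\label{eq:kappa}
0\leqslant\kappa\leqslant\min\{d,g\},\qquad \kappa\equiv d \pmod 2.
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{LT}}]\label{thm:kite}
For a kite, the bound of Theorem~\ref{thm:general} remains true when the lattices are counted with these multiplicities.
\end{theorem}

\subsection{Discussion}

We know of two earlier proofs, both in \cite{LT}. Each attaches a lattice to a curve, and the substance lies in showing that every lattice satisfying (a) and (b) occurs. The tropical proof passes to a toric cover of $X$, and relies on the dimension theory of Severi varieties and on a realizability theorem for tropical curves. The topological proof starts from a smooth simple Harnack curve \cite{Mi} and contracts some of its ovals. This is a global deformation. It requires the structure theory of Harnack curves and their amoebas, period coordinates on Severi varieties \cite[Theorem 3]{LT}, and a properness theorem of Kenyon and Okounkov \cite{KO}.

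We start instead from genus zero and raise the genus. This is a local deformation, for which the implicit function theorem suffices. None of the results just listed is needed. In particular, we neither use nor reprove the theorem on period coordinates.

Most of the objects below are not new. The two invariants, the lattice and the signature, are due to Lang and Tyomkin, and curves with the lattices of Proposition~\ref{prop:main} are what their topological proof produces. Independent smoothing of nodes goes back to Severi \cite{Se}. It is recalled in \cite{LT} as a way to bound the number of components from above, and Tyomkin \cite[\S3.3]{T14} used it to reach both components of his example. Our rational curve is a rational Harnack curve; see \cite[\S4.1]{KO} and \cite{CL}. The closest earlier work is \cite[\S\S3--4]{L20}, where Lang labels the nodes of this curve by the interior lattice points of $\Delta$ and identifies the labels with homology classes. He deduces this from the theory of smooth Harnack curves. The argument map of such curves is studied in \cite{L15,Pa}, and the map $h$ below is a harmonic map onto a polygon of the kind considered by Sheil-Small \cite{Sh}.

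What we add is a direct proof that the rational curve is nodal and carries Lang's labelling, together with the observation that this is all one needs for both bounds.

\subsection{The idea of the proofs}

Parameterize a rational curve in $|\Li|$ by real rational functions, with real zeros and poles arranged in the order of the sides of $\Delta$. The arguments of the two functions, divided by $\pi$, define a map from the upper half-plane whose boundary values run once around $\Delta$. Hence every interior lattice point $m$ is the image of some $t_m$. Both functions are real at $t_m$, so $t_m$ and $\bar t_m$ give the same point of the curve. These double points use up the arithmetic genus, so they are nodes and there are no other singularities. Smoothing the node labelled $m$ raises the genus by one and adjoins $m$ to the lattice of the curve. It remains to choose $g$ suitable nodes.

\section{Preliminaries, notation, and conventions}

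\subsection{Conventions}

We translate $\Delta$ by a lattice vector so that $0\in\partial\Delta$. An affine sublattice satisfying (a) is then a subgroup of $\Z^2$. The subgroup generated by a set $A$ is denoted by $\langle A\rangle$. Put
\[
B:=\partial\Delta\cap\Z^2,\qquad I:=\Delta^\circ\cap\Z^2,\qquad b:=|B|,\qquad \delta:=|I|.
\]

\subsection{Toric geometry}

Let $\Xb=(\C^*)^2$ be the open orbit of $X$, with coordinates $(z,w)$, and let $\partial X:=X\setminus\Xb$. For $m,n\in\Z^2$ and $s\in\C^*$, we write $\chi^m:=z^{m_1}w^{m_2}$ and $s^n:=(s^{n_1},s^{n_2})\in\Xb$. We use the following standard facts; see \cite{CLS}.

\begin{itemize}
\item[(T1)] $H^0(X,\Li)$ is the space of Laurent polynomials with exponents in $\Delta$, of dimension $b+\delta$. The curves in $|\Li|$ have arithmetic genus $\delta$, and $\Li^2=2\Area(\Delta)=2\delta+b-2$.
\item[(T2)] A side of $\Delta$ with primitive direction $e$ and primitive inner normal $n$ corresponds to a one-dimensional orbit $O$. If $u\in\Z^2$ and $u\cdot n=1$, then $(\chi^e,\chi^u)$ identifies $\Xb\cup O$ with $\C^*\times\C$. Hence, for a holomorphic germ $\psi\colon(\C,0)\to\Xb$, the map $s\mapsto s^n\psi(s)$ extends to $s=0$, where it meets $O$ transversely.
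\item[(T3)] A curve avoiding the torus fixed points belongs to $|\Li|$ if its intersection number with each toric divisor is the lattice length of the corresponding side.
\end{itemize}

\subsection{Nodal curves}\label{sec:nodal}

For an integral projective curve in the smooth locus of $X$, the arithmetic genus exceeds the geometric genus by the sum of the local invariants $\delta_p$. One has $\delta_p=0$ exactly at the smooth points, and $\delta_p\geqslant\binom r2$ at a point with $r$ branches. A point with two branches is a node if and only if $\delta_p=1$. See \cite[\S I.3.4]{GLS} for the local statements.

Let $U\subset|\Li|$ be the set of integral nodal curves, of any genus, that are \emph{torically transverse}: they avoid the fixed points, and meet $\partial X$ transversely at smooth points. The nodes of such a curve lie in $\Xb$. Toric transversality is a Zariski open condition.

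\section{The invariants}

\subsection{The lattice}

We identify $H_1(\Xb,\Z)$ with $\Z^2$ by
\begin{equation}\label{eq:class}
[\gamma]:=\frac1{2\pi}\int_\gamma(d\arg w,\,-d\arg z).
\end{equation}
For $C\in U$, let $\tCb$ be the normalization of $C\cap\Xb$. The \emph{lattice} $M(C)\subseteq\Z^2$ is the image of $H_1(\tCb,\Z)$ in $H_1(\Xb,\Z)$. A \emph{loop through a node} $p$ is the image $\gamma_p$ of a path in $\tCb$ joining the two preimages of $p$. Its class is determined by $p$ up to sign and modulo $M(C)$.

\begin{lem}\label{lem:smooth}
Let $C\in U$ be defined by $f\in H^0(X,\Li)$. For each node $p$ of $C$ there is a holomorphic function $c_p$ near $f$, with $c_p(f)=0$ and with differential $u\mapsto u(p)$ at $f$, such that the following holds. Let $f'$ be close to $f$, and let $S$ be the set of nodes with $c_p(f')\neq0$. Then the curve $C'$ defined by $f'$ belongs to $U$, it has one node near each node $p\notin S$ and no others, and
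\[
M(C')=M(C)+\sum_{p\in S}\Z\,[\gamma_p].
\]
\end{lem}

\begin{proof}
By the Morse lemma with parameters, $f'=xy+c_p(f')$ in coordinates $(x,y)$ near $p$ that depend holomorphically on $f'$. Differentiating with respect to $f'$ at the point $p$, where $x=y=0$ for $f'=f$, gives the differential of $c_p$.

Around each node take a small ball $|x|^2+|y|^2<\eta$. Let $Y$ and $Y'$ be the parts of $C\cap\Xb$ and $C'\cap\Xb$ outside the balls. The surface $Y$ is connected, as it is $\tCb$ with some discs removed. Outside the balls, $C$ is smooth and transverse to the boundary spheres and to $\partial X$. Hence so is $C'$, and by Ehresmann's theorem $Y'$ is isotopic to $Y$ in $\Xb$. Inside the ball at $p$, the curve $C'$ is an annulus if $p\in S$, and two discs meeting at a node otherwise. Thus $C'$ has the stated nodes. Its smooth locus is connected, so $C'\in U$.

The normalization of $C'\cap\Xb$ is $Y'$ with these discs and annuli attached. Its first homology is therefore generated by the loops in $Y'$, whose classes in $\Xb$ form $M(C)$, and by one more loop for each $p\in S$. That loop crosses the annulus once and returns along an arc in $Y'$. Move the arc to $Y$ by the isotopy. Since the ball is simply connected, this shows that the loop is homotopic in $\Xb$ to a loop through $p$.
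\end{proof}

\begin{cor}\label{cor:inv}
If $V$ is an irreducible component of $\Sev$, then $M(C)$ is constant on $V\cap U$.
\end{cor}

\begin{proof}
All curves in $V$ have the same number of nodes. So Lemma~\ref{lem:smooth} applies with $S=\varnothing$, and $M(C)$ is locally constant on $V\cap U$. This set is Zariski open in $V$, hence connected.
\end{proof}

\subsection{The signature}\label{sec:sign}

This invariant is needed only for Theorem~\ref{thm:kite}. If $\Delta$ is a kite, a curve $C\in U$ has an equation $f=\lambda z^{-1}w^k+q(w)+\mu zw^k$. Here $\lambda\mu\neq0$, since $C$ avoids the fixed points. At a node, $\partial_zf=0$, that is, $z=\pm\sqrt{\lambda/\mu}$. Hence the \emph{signature}
\begin{equation}\label{eq:sign}
\kappa(C):=\sqrt{|\mu/\lambda|}\;\Big|\sum_{p\text{ node of }C}z(p)\Big|
\end{equation}
is an integer. By Lemma~\ref{lem:smooth} it is continuous, and therefore constant, on each set $V\cap U$ as above.

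\section{A rational curve and its deformations}

\begin{prop}\label{prop:rational}
There is a rational curve $C_0\in U$ with $M(C_0)=\langle B\rangle$, whose nodes $p_m$ are indexed by the points $m\in I$ so that some loop through $p_m$ has class $m$. Moreover, $z(p_m)$ is real, of sign $(-1)^{m_2}$.
\end{prop}

\begin{proof}
\emph{The curve.} List the points of $B$ counterclockwise as $0=v_0,v_1,\dots,v_b=v_0$. Write $e_j:=v_j-v_{j-1}=(\alpha_j,\beta_j)$, and let $\nu_j:=(-\beta_j,\alpha_j)$ be the corresponding primitive inner normal. For real numbers $a_1>\dots>a_b$, define $\phi\colon\PP^1\to X$ by
\[
\phi(t):=\prod_{j=1}^b(t-a_j)^{\nu_j}=\Big(\prod_{j=1}^b(t-a_j)^{-\beta_j},\ \prod_{j=1}^b(t-a_j)^{\alpha_j}\Big).
\]
Since $\sum e_j=0$, we have $\phi(\infty)=(1,1)$. By (T2), $\phi$ meets $\partial X$ exactly at the points $a_j$, and at $a_j$ it is transverse to the orbit of the side containing $[v_{j-1},v_j]$.

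The rational function $F:=\chi^{e_1}\circ\phi=\prod_{j\geqslant2}(t-a_j)^{e_1\cdot\nu_j}$ is non-constant and does not involve $a_1$. We may therefore choose $a_1$ so that $F(a_1)\neq F(a_j)$ for all $j\geqslant2$. Then $a_1$ is the only preimage of $\phi(a_1)$, and $\phi$ is an immersion there. So $\phi$ is birational onto its image $C_0$, and $C_0\in|\Li|$ by (T3).

\smallskip
\emph{The winding number.} With $\Arg$ taking values in $(-\pi,\pi]$, put
\[
h(t):=\frac1\pi\sum_{j=1}^b\Arg(t-a_j)\,e_j\in\R^2,
\]
so that
\begin{equation}\label{eq:arg}
(\arg w,-\arg z)\big(\phi(t)\big)\equiv\pi h(t)\pmod{2\pi\Z^2}.
\end{equation}
For small $\varepsilon>0$, the restriction of $h$ to the topological disc
\[
D:=\{t\in\C : \operatorname{Im}t\geqslant0,\ |t|\leqslant1/\varepsilon,\ |t-a_j|\geqslant\varepsilon\text{ for all }j\}
\]
is continuous. On the boundary of $D$ it behaves as follows:
\begin{itemize}
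\item if $t$ is real and smaller than exactly $j$ of the $a_i$, then $h(t)=e_1+\dots+e_j=v_j$;
\item if $t=a_j+\varepsilon\exp(i\theta)$ with $0\leqslant\theta\leqslant\pi$, then $h(t)=v_{j-1}+\frac\theta\pi e_j+O(\varepsilon)$;
\item if $|t|=1/\varepsilon$, then $h(t)=O(\varepsilon)$, because $\sum e_j=0$.
\end{itemize}
Thus $h|_{\partial D}$ is uniformly close to a loop that runs once along $\partial\Delta$. It winds once around each $m\in I$, so $h(t_m)=m$ for some $t_m\in D$. The point $t_m$ is not real, since real points are sent to $B$. By \eqref{eq:arg}, the point $p_m:=\phi(t_m)\in\Xb$ is real, and $z(p_m)$ has sign $(-1)^{m_2}$. As $\phi$ has real coefficients, $\phi(\bar t_m)=p_m$ too.

\smallskip
\emph{The singularities.} The $2\delta$ points $t_m,\bar t_m$ are distinct. For $p\in C_0$, let $k_p$ be the number of $m\in I$ with $p_m=p$. Then $C_0$ has at least $2k_p$ branches at $p$, and by (T1) and \S\ref{sec:nodal},
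\[
\delta=\sum_p\delta_p\geqslant\sum_pk_p(2k_p-1)\geqslant\sum_pk_p=\delta.
\]
Equality must hold term by term, so $\delta_p=k_p\leqslant1$ for all $p$. Hence the $p_m$ are distinct nodes, $C_0$ is smooth elsewhere, and $C_0\in U$.

\smallskip
\emph{The classes.} The first homology of $\PP^1\setminus\{a_1,\dots,a_b\}$ is generated by small circles around the $a_j$. By \eqref{eq:class}, their images have classes $e_j$, so $M(C_0)=\langle B\rangle$. Finally, join $\bar t_m$ to $t_m$ in $\C\setminus(-\infty,a_1]$. In this domain $h$ is continuous and $h(\bar t)=-h(t)$. By \eqref{eq:arg}, the resulting loop through $p_m$ has class $\frac12\big(h(t_m)-h(\bar t_m)\big)=m$.
\end{proof}

\begin{prop}\label{prop:main}
For every $S\subseteq I$ there are curves $C_S\in U$, arbitrarily close to $C_0$, with one node near each $p_m$, $m\notin S$, and no others. They have genus $|S|$ and lattice $M(C_S)=\langle B\cup S\rangle$.
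\end{prop}

\begin{proof}
Let $f_0$ define $C_0$, and let $K$ be the kernel of the evaluation map
\[
H^0(X,\Li)\to\C^I,\qquad u\mapsto\big(u(p_m)\big)_{m\in I}.
\]
The line bundle $\phi^*\Li$ on $\PP^1$ has degree $\Li^2=2\delta+b-2$. Its sections vanishing at the $2\delta$ points $t_m,\bar t_m$ form a space of dimension $b-1$. The pullback $\phi^*$ maps $K$ to this space with kernel $\C f_0$, so $\dim K\leqslant b$. Since $\dim H^0(X,\Li)=b+\delta$, the evaluation map is onto.

By Lemma~\ref{lem:smooth}, the evaluation map is the differential of $(c_{p_m})_{m\in I}$ at $f_0$. The latter map is therefore a submersion at $f_0$, and there are $f'$ arbitrarily close to $f_0$ with $c_{p_m}(f')\neq0$ exactly for $m\in S$. The assertion follows from Lemma~\ref{lem:smooth} and Proposition~\ref{prop:rational}.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof1}

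Let $M$ satisfy (a) and (b). As above, let $v_1$ be the point of $B$ that follows $0$. Among the points of $\Delta\cap M$ off the line $\R v_1$, let $m$ be one closest to that line. The triangle with vertices $0,v_1,m$ lies in $\Delta$, so it contains no points of $M$ besides its vertices. Hence $v_1,m$ is a basis of $M$.

Since $1\leqslant g\leqslant|I\cap M|$, we can choose a set $S\subseteq I\cap M$ of $g$ points that contains $m$ in case $m\in I$. Then $\{v_1,m\}\subseteq B\cup S\subseteq M$. By Proposition~\ref{prop:main}, the curve $C_S$ lies in $\Sev\cap U$ and has lattice $M$. By Corollary~\ref{cor:inv}, curves obtained from different lattices lie on different irreducible components. \qed

\subsection{Proof of Theorem~\ref{thm:kite}}

Both the lattice and the signature separate components, and every lattice satisfying (a) and (b) is realized in \S\ref{sec:proof1}. It remains to realize each pair $(M,\kappa)$ in which $M$ has odd index $r$ and $\kappa$ satisfies \eqref{eq:kappa}.

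The set $I$ consists of the points $(0,j)$ with $0<j<k+k'$, which we identify with the integers $j$. By \S\ref{sec:sign} and Proposition~\ref{prop:rational}, the nodes of $C_0$ satisfy $z(p_j)=(-1)^j\sqrt{|\lambda/\mu|}$. Since \eqref{eq:sign} is an integer, a curve $C_S$ close enough to $C_0$ has
\begin{equation}\label{eq:signS}
\kappa(C_S)=\Big|\sum_{j\in I\setminus S}(-1)^j\Big|.
\end{equation}

The lattice $M$ contains $(1,k)$, so $(1,k),(0,r)$ is a basis of it. Thus $r$ divides $k+k'$, and $I\cap M=\{r,2r,\dots,(g+d)r\}$. Put
\[
E:=\Big\{2i : 1\leqslant i\leqslant\frac{d+\kappa}2\Big\}\cup\Big\{2i+1 : 1\leqslant i\leqslant\frac{d-\kappa}2\Big\}.
\]
This set has $d$ elements. It is contained in $\{2,\dots,g+d\}$, because $0\leqslant\kappa\leqslant g$ and $g\geqslant1$. So $S:=(I\cap M)\setminus rE$ has $g$ elements and contains $r$. Hence $C_S$ has genus $g$ and lattice $M$.

The set $I\setminus M$ consists of runs of $r-1$ consecutive integers. As $r$ is odd, it contributes nothing to \eqref{eq:signS}, while $rE$ contributes $\frac{d+\kappa}2-\frac{d-\kappa}2$. Therefore $\kappa(C_S)=\kappa$. \qed

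\begin{rem}
The example of \cite{T14} is the kite with $k=k'=2$, in genus one. There $C_0$ has three nodes. Smoothing $p_2$ gives a lattice of index two, and smoothing $p_1$ or $p_3$ gives $\Z^2$. This accounts for the two components found in that paper.
\end{rem}

\end{document}
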